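\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
{\theoremstyle{definition}\newtheorem{remark}[equation]{Remark}}

\newcommand{\kk}{\Bbbk}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Va}{\mathcal V}
\newcommand{\hL}{\widehat L}
\newcommand{\hV}{\widehat V}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}

\title[Hereditarily just infinite Lie algebras]{Enveloping algebras of hereditarily just infinite Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
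\keywords{Enveloping algebra, Gelfand-Kirillov dimension, just infinite Lie algebra, associated variety, coadjoint orbit}
\subjclass[2020]{Primary: 16S30, 16P90, 17B65; Secondary 17B63}

\begin{document}

\begin{abstract}
Let $L$ be an infinite-dimensional Lie algebra of polynomial growth in characteristic zero. Suppose that its subalgebras of finite codimension are finitely generated, over every extension of the ground field. We prove that a quotient of $U(L)$ has finite Gelfand-Kirillov (GK-) dimension if and only if the coadjoint orbits in its associated variety have bounded dimension. If these subalgebras are also just infinite, we prove that every proper quotient of $U(L)$ has finite GK-dimension.

No grading or formula for the bracket is needed. The result contains the theorem of Iyudu and Sierra on the Witt and Virasoro algebras. It also applies to every finitely generated central simple Lie algebra of polynomial growth which satisfies no polynomial identity.
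\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero, and let $L$ be an infinite-dimensional Lie algebra over $\kk$, generated by a finite-dimensional subspace $X$. Write $L_n$ for the span of the Lie words of length at most $n$ in $X$, and put $\gamma(n)=\dim L_n$. We say that $L$ has {\em polynomial growth} if $\gamma$ is bounded by a polynomial. However slowly $L$ grows, $U(L)$ has infinite GK-dimension. This dimension is called {\em just infinite} if every proper quotient of $U(L)$ has finite GK-dimension.

The property came to light through the question of whether $U(L)$ can be noetherian. Sierra and Walton \cite{SW} showed that it is not noetherian for the Witt algebra $W$ or the positive Witt algebra $W_+$. Petukhov and Sierra \cite{PS20} conjectured that $U(W_+)$ nevertheless has just infinite GK-dimension. Iyudu and Sierra \cite{IS} proved this, along with the same statement for $W$ and for the central quotients of the enveloping algebra of the Virasoro algebra, and asked which other algebras in Mathieu's classification \cite{Mat92} behave in this way. Biswal and Sierra \cite{BS} treated affine Kac-Moody algebras. For the Witt and Virasoro algebras much finer information is now available; see \cite{PS23,PT,Pet}.

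All of these results rest on computations with an explicit bracket. The purpose of this paper is to derive the phenomenon from intrinsic properties of $L$. A Lie algebra is {\em just infinite} if it is infinite-dimensional and its nonzero ideals have finite codimension. For a field $K\supseteq\kk$, put $L_K=K\otimes L$. We consider two conditions.
\begin{itemize}
\item[(F)] For every $K$, each subalgebra of finite codimension in $L_K$ is finitely generated.
\item[(J)] For every $K$, each subalgebra of finite codimension in $L_K$ is just infinite.
\end{itemize}
Thus (J) says that $L$ is hereditarily just infinite over all fields.

To include central extensions, we allow a $2$-cocycle $\omega$ on $L$. Let $U_\omega(L)$ be the algebra generated by $L$ with relations $yz-zy=[y,z]+\omega(y,z)$. Its associated graded algebra is $S(L)$ \cite{Sri}, and $U_0(L)=U(L)$. Our main result is:

\begin{theorem}\label{ithm:main}
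{\rm (See Theorem~\ref{thm:main}.)}
Suppose that $L$ has polynomial growth and satisfies {\rm (F)} and {\rm (J)}. Then every $U_\omega(L)$ has just infinite GK-dimension. The quotient of $S(L)$ by any nonzero Poisson ideal also has polynomial growth.
\end{theorem}

Both conditions are easily checked for $W$, for $W_+$ and for loop algebras. They hold automatically for a large class of simple Lie algebras for which no classification is known.

\begin{theorem}\label{ithm:simple}
{\rm (See Theorem~\ref{thm:simple}.)}
Suppose that $L$ is central simple, has polynomial growth, and satisfies no polynomial identity. Then every $U_\omega(L)$ has just infinite GK-dimension. Each proper quotient is spanned by products of a bounded number of elements of $L$.
\end{theorem}

This covers, for instance, the Weyl algebras modulo scalars and the algebra $W_{1+\infty}$ modulo its centre.

Theorem~\ref{ithm:main} is deduced from a criterion which applies to one ideal at a time and does not need (J). If $L$ were finite-dimensional, the GK-dimension of $U(L)/J$ would equal the dimension of the associated variety of $J$. In infinite dimensions this fails badly, since nilpotent elements of $\gr(U(L)/J)$ can cause superpolynomial growth (Remark~\ref{rem:sharp}). We show that (F) prevents this.

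\begin{theorem}\label{ithm:criterion}
{\rm (See Theorem~\ref{thm:criterion}.)}
Suppose that $L$ has polynomial growth and satisfies {\rm (F)}. For an ideal $J$ of $U_\omega(L)$, the following are equivalent:
\begin{itemize}
\item[(a)] $U_\omega(L)/J$ has finite GK-dimension;
\item[(b)] the associated variety of $J$ is finite-dimensional;
\item[(c)] the coadjoint orbits in the associated variety have bounded dimension.
\end{itemize}
\end{theorem}

As applications, we show that a weak standard identity forces finite GK-dimension (Corollary~\ref{cor:standard}), and that modules induced from subalgebras of infinite codimension are faithful (Corollary~\ref{cor:induced}).

We do not prove that every central simple Lie algebra of polynomial growth has a just infinite enveloping algebra. For those with a polynomial identity, (F) and (J) still have to be checked, and we do not do this for the Cartan types of higher rank. Nor do we settle the noetherian question; see \cite{Mat26} for recent progress on it.

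\vspace{1em}

\noindent {\bf Methods:}
Following \cite{IS}, we apply $q$ inner derivations to an element of $J$ of degree $q$, and disregard the terms which retain one of its original letters. In \cite{IS} the resulting relations are solved using the structure constants. We instead regard them as equations for linear subspaces of the associated variety. These subspaces are parametrised by a Grassmannian, and (F) allows us to solve the relations locally on it. We patch the local solutions by a Koszul complex argument, in the spirit of proofs of the Brian\c con-Skoda theorem \cite{LT}. This gives a reduction formula in which lengths grow by at most a constant factor, and that suffices to prove Theorem~\ref{ithm:criterion}.

For Theorem~\ref{ithm:main} we must exclude infinite-dimensional orbits. The stabiliser of the generic point of such an orbit is nonzero, and acts on the tangent space by operators of finite rank. We filter a maximal subalgebra of this kind by a variant of the order of vanishing used in \cite{GS}. The layers embed in tensor powers. Polynomial growth forces the filtration to be finite, and its last term then contradicts (F) and (J).

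\vspace{1em}

\noindent {\bf Notation:}
Throughout, $U$ is either $U_\omega(L)$ or $S(L)$. In the second case ``ideal'' means Poisson ideal, and $\ad b=\{b,-\}$. The {\em length} $|y|$ of $y\in L$ is the least $n$ with $y\in L_n$. Let $U(n)$ be the span of the products of elements of $L$ of total length at most $n$. A quotient of $U$ has {\em polynomial growth} if the dimension of the image of $U(n)$ is polynomially bounded. For $U_\omega(L)$ this means finite GK-dimension. For a subspace $V\subseteq L$ we put $\hV=\kk+V\subseteq U$; powers of $\hV$ are taken in $U$.

A subscript $R$ denotes extension of scalars to a commutative $\kk$-algebra $R$. If $Y\subseteq L_R$, then $\gen Y$ is the $R$-subalgebra generated by $Y$, and $\gen Y_n$ is the span of the Lie words of length at most $n$ in $Y$.

For an ideal $J$ of $U$, the leading terms with respect to the number of letters form a homogeneous Poisson ideal $\gr J$ of $S(L)$. The {\em associated variety} $\Va(J)$ consists of the linear maps $\chi:L\to K$, for all fields $K\supseteq\kk$, at which $\gr J$ vanishes. Its dimension is the supremum of the transcendence degrees of the fields $\kk(\chi(L))$. The {\em dimension of the orbit} of $\chi$ is the codimension of the stabiliser $L^\chi=\{z\in L_K:\chi([z,L])=0\}$.

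\section{Subalgebras of finite codimension}\label{fin}

We begin with a rewriting lemma. When $\delta=1$ and $\mf p=0$, it says that a finitely generated subalgebra of finite codimension is undistorted. The general form is needed for families of subalgebras.

\begin{lemma}\label{lem:rewrite}
Let $R$ be a commutative $\kk$-algebra, $\mf p$ an ideal of $R$, and $\delta\in R$. Let $V=L_j$, let $Y\subseteq V_R$, and suppose that
\[ \delta[V,V]\subseteq \gen Y+V_R+\mf pL_R. \]
Then there is an integer $b$ such that, for all $n,N\geq1$ and all $a\geq b(n+N)$,
\[ \delta^aL_n\subseteq \gen Y_a+V_R+\mf p^N(L_{ja})_R. \]
\end{lemma}

\begin{proof}
Choose $c,e\geq1$ with $\delta[V,V]\subseteq\gen Y_c+V_R+\mf p\gen V_e$, and let $b=ce$. Consider Lie words in letters of two kinds: $Y$-letters, which cost $1$, and $V$-letters, which cost $c$. Let $w$ be a word of cost at most $t$, let $0\leq i\leq N$, and put $s=t+b(N-i)$. We claim that
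\[ \delta^s\mf p^iw\subseteq \gen Y_s+V_R+\mf p^NL_R. \]
We use induction on $N-i$, then on the number of $V$-letters in $w$, and then on the number of letters.

The claim is clear if $i=N$, if $w$ has no $V$-letter, or if $w$ is a single letter. Otherwise, by the Jacobi identity, we may assume that $w$ is left-normed and begins with $[v,u]$, where $v$ is a $V$-letter. This subword costs at least $c+1$. Rewrite $\delta[v,u]$ using the choice of $c$ and $e$. Then $\delta w$ becomes a combination of words of three types:
\begin{itemize}
\item words of cost at most $t-1$ with fewer $V$-letters;
\item words of cost at most $t-1$ with fewer letters and no more $V$-letters;
\item words of cost at most $t-1+b$, with coefficients in $\mf p$.
\end{itemize}
The induction hypothesis applies to each type, and the claim follows.

Now take $t=cn$ and $i=0$. Since $L_n$, $\gen Y_a$ and $V$ all lie in $(L_{ja})_R$, the error term lies in $\mf p^NL_R\cap(L_{ja})_R=\mf p^N(L_{ja})_R$.
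\end{proof}

We will combine the lemma with the evident inclusion
\begin{equation}\label{eq:width}
\gen Y_a\subseteq V_R+[Y,(L_{ja})_R].
\end{equation}
Next we show that (F) holds uniformly.

\begin{lemma}\label{lem:uniform}
Assume {\rm (F)}, and let $m\geq0$. For all sufficiently large $j$, the space $V=L_j$ has the following property. If $K\supseteq\kk$ is a field and $Y\subseteq V_K$ is a subspace of codimension at most $m$, then $L_K=\gen Y+V_K$.
\end{lemma}

\begin{proof}
If the property holds for one $j$, it holds for all larger $j$. Suppose that it never holds. For each $n$, choose a field $K_n$ and a subspace $Y_n\subseteq(L_n)_{K_n}$ for which it fails. Let $K$ be a nonprincipal ultraproduct of the $K_n$, so that $(L_j)_K$ is the ultraproduct of the $(L_j)_{K_n}$ for each $j$. Let $Y\subseteq L_K$ consist of the elements whose $n$th component lies in $Y_n$ for almost all $n$.

Any $m+1$ elements of $L_K$ are linearly dependent modulo $Y$. By (F), therefore, $\gen Y=\gen{Y'}$ for a finite subset $Y'\subseteq Y$. Choose $j$ with $Y'\subseteq(L_j)_K$ and $L_K=\gen{Y'}+(L_j)_K$. Then $[L_j,L_j]\subseteq\gen{Y'}_c+(L_j)_K$ for some $c$.

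This inclusion is expressed by finitely many equations. So for almost all $n\geq j$ it also holds over $K_n$, with $Y'$ replaced by its set of $n$th components. Lemma~\ref{lem:rewrite}, with $\delta=1$ and $\mf p=0$, gives $L_{K_n}=\gen{Y_n}+(L_j)_{K_n}$. This contradicts the choice of $Y_n$.
\end{proof}

\section{A reduction formula}\label{red}

The goal of this section is the following substitute for the reduction formulae of \cite{IS}.

\begin{proposition}\label{prop:reduction}
Assume {\rm (F)}, and let $J\neq U$ be an ideal with $\dim\Va(J)<\infty$. There are $V=L_j$ and positive integers $r,C$ such that
\begin{equation}\label{eq:RF}
\hL_n^{\,r}\subseteq J+\hV\,\hL_{Cn}^{\,r-1}\qquad\text{for all }n\geq1.
\end{equation}
\end{proposition}

Let $m=\dim\Va(J)$, and fix $V=L_j$ as in Lemma~\ref{lem:uniform}, with $\dim V>m$. Let $G$ be the Grassmannian of subspaces of codimension $m$ in $V$, with tautological subbundle $\mc Y$ and quotient bundle $\mc Q$. Below, $E$ will be $L_{Cn}$ for a suitable $C$. Note that $E\subseteq[V,E]+V$.

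\subsection{Reduction on an affine chart}

\begin{lemma}\label{lem:chart}
Let $\Spec R$ be an affine open subset of $G$, and regard $\mc Y$ as a submodule of $V_R$. There are $r_0$ and $C_0$ with the following property. Let $n\geq1$ and $C\geq C_0$, and put
\[ E=L_{Cn},\qquad \mc F=([V,E]+V)_R\big/([\mc Y,E]+V_R). \]
Then the product of any $r_0$ elements of $L_n$ is zero in the symmetric algebra $S_R(\mc F)$.
\end{lemma}

\begin{proof}
We construct radical ideals $0=\mf p_0\subsetneq\mf p_1\subsetneq\cdots$ of $R$. Given $\mf p_{i-1}\neq R$, choose a prime $\mf q$ minimal over it. Then $K=(R/\mf p_{i-1})_{\mf q}$ is a field. Apply Lemma~\ref{lem:uniform} to the fibre of $\mc Y$ over $K$ and clear denominators. We obtain $\delta_i\notin\mf q$ with
\[ \delta_i[V,V]\subseteq\gen{\mc Y}+V_R+\mf p_{i-1}L_R. \]
Let $\mf p_i$ be the radical of $\mf p_{i-1}+\delta_iR$. Since $R$ is noetherian, $\mf p_{r_0}=R$ for some $r_0$.

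Choose $q$ with $\mf p_i^q\subseteq\mf p_{i-1}+\delta_iR$ for all $i$, and choose $b$ so that Lemma~\ref{lem:rewrite} holds for all the pairs $(\mf p_{i-1},\delta_i)$. Define
\[ N_0=1,\qquad a_i=b(n+N_{i-1}),\qquad N_i=q(a_i+N_{i-1}). \]
There is $C_0$, independent of $n$, such that $ja_i\leq C_0n$ for all $i$.

Let $y\in L_n$. By Lemma~\ref{lem:rewrite} and \eqref{eq:width}, we have $\delta_i^{a_i}y\in\mf p_{i-1}^{N_{i-1}}\mc F$. As $\mf p_i^{N_i}\subseteq\mf p_{i-1}^{N_{i-1}}+\delta_i^{a_i}R$, it follows that
\[ \mf p_i^{N_i}y\subseteq\mf p_{i-1}^{N_{i-1}}\mc F. \]
For $y_1,\dots,y_{r_0}\in L_n$, descending induction on $i$ now gives $y_i\cdots y_{r_0}\in\mf p_{i-1}^{N_{i-1}}S_R(\mc F)$. The case $i=1$ is the lemma.
\end{proof}

\subsection{Patching}

Let $P=S(V\otimes E)$ be the ring of functions on the space of linear maps $E\to V^*$. Let $\mf d\subseteq P$ be the ideal of $(m+1)\times(m+1)$ minors. Define
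\[ \beta:V\otimes E\longrightarrow([V,E]+V)/V,\qquad v\otimes b\mapsto[b,v], \]
and let $\mf a\subseteq P$ be the ideal generated by $\ker\beta$. Thus $P/\mf a$ is the symmetric algebra on $([V,E]+V)/V$. In particular, elements of $L_n$ have images in $P/\mf a$.

\begin{lemma}\label{lem:patch}
There are $r_1$ and $C$, independent of $n$, such that for $E=L_{Cn}$ the product of any $r_1$ elements of $L_n$ is zero in $P/(\mf a+\mf d)$.
\end{lemma}

\begin{proof}
Let $\mc A=S(\mc Q\otimes E)$, a sheaf of $P$-algebras on $G$. The Cauchy formula and Bott's theorem give
\[ H^0(G,\mc A)=P/\mf d,\qquad H^i(G,\mc A)=0\ \text{ for }i>0; \]
see \cite[Section~6.1]{Wey}. Let $\mc K$ be the Koszul complex of $\mc A$ on a basis of $\ker\beta$. Its hypercohomology on $G$ is then the Koszul homology of $P/\mf d$. The part in degree zero is $P/(\mf a+\mf d)$.

Cover $G$ by affine open sets $G_1,\dots,G_s$, and take $C$ large enough for Lemma~\ref{lem:chart} to hold on each. On such a chart, $\mc A/\mf a\mc A$ is $S_R(\mc F)$. It therefore suffices to show the following: if $p_i\in P$ maps into $\mf a\mc A(G_i)$ for each $i$, then $p_1\cdots p_s\in\mf a+\mf d$.

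Put $O_i=G_1\cup\dots\cup G_i$ and $Z_i=O_i\setminus O_{i-1}$. By excision there are exact sequences of $P$-modules
\[ \mathbb H^*_{Z_i}(G_i,\mc K)\longrightarrow\mathbb H^*(O_i,\mc K)\longrightarrow\mathbb H^*(O_{i-1},\mc K). \]
Multiplication by $p_i$ is null-homotopic on $\mc K|_{G_i}$, so it kills the left-hand term. By induction, $p_1\cdots p_s$ kills $\mathbb H^*(G,\mc K)$, and hence kills $P/(\mf a+\mf d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $I=\gr J$, and let $Z\subseteq V^*$ be the zero set of $I\cap S(V)$. Every minimal prime of $S(V)/(I\cap S(V))$ is the contraction of a prime of $S(L)/I$. Hence $\dim Z\leq m$.

Fix finitely many homogeneous generators $g$ of $I\cap S(V)$. For $b\in E$, let $g_b\in P$ be the image of $g$ under $v\mapsto v\otimes b$. Let $\mf b$ be the ideal generated by all the $g_b$. A zero of $\mf b$ is a linear map $E\to V^*$ with image inside $Z$, so it has rank at most $m$. By the Nullstellensatz, $\mf d^N\subseteq\mf b$ for some $N$.

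We can take $N$ independent of $E$. Indeed, $\mf d^N$ and $\mf b$ are subfunctors of $E\mapsto S(V\otimes E)$, whose constituents are Schur functors with at most $\dim V$ rows. So an inclusion which holds when $\dim E=\dim V$ holds for all $E$.

Let $r=Nr_1$, and let $y_1,\dots,y_r\in L_n$. By Lemma~\ref{lem:patch}, their product is zero in $P/(\mf a+\mf b)$. Write $g[b]\in S(L)$ for the image of $g$ under $v\mapsto[b,v]$. We conclude that, in $S(L)$,
\begin{equation}\label{eq:symbol}
y_1\cdots y_r\in\sum_{g,\,b\in E}g[b]\,S^{r-\deg g}(L_{C_1n})+V\,S^{r-1}(L_{C_1n}),
\end{equation}
where $C_1$ does not depend on $n$.

For each $g$, fix $\tilde g\in J$ with leading term $g$, and let $q=\deg g$. There is $C_2\geq C_1$, independent of $n$, such that $(\ad b)^q\tilde g\in J\cap\hL_{C_2n}^{\,q}$ for all $b\in E$. When the $q$ derivations are distributed over the $q$ letters of a monomial of $g$, either each letter receives one of them or some letter is left in $V$. So the term of degree $q$ in $(\ad b)^q\tilde g$ is $q!\,g[b]$ modulo $VS^{q-1}(L_{C_2n})$.

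We can therefore lift \eqref{eq:symbol} to $U$. The product $y_1\cdots y_r$ differs from an element of $J+V\hL_{C_2n}^{\,r-1}$ by an element of $\hL_{C_2n}^{\,r}$ whose term of degree $r$ vanishes. Reordering letters shows that such an element lies in $\hL_{2C_2n}^{\,r-1}$. This proves \eqref{eq:RF}.
\end{proof}

\section{Growth and the associated variety}\label{growth}

We first record a standard construction. Given $\chi:L\to K$, let $\mf P$ be the largest Poisson ideal of $S(L)$ vanishing at $\chi$. It is prime by \cite[Lemma~3.3.2]{Dix}. Let $K_\chi$ be the field of fractions of $S(L)/\mf P$, and let $\tilde\chi:L\to K_\chi$ be the natural map. If $\chi\in\Va(J)$, then $\tilde\chi\in\Va(J)$.

The Poisson bracket makes $L$ act on $K_\chi$ by derivations, and $L^{\tilde\chi}$ is the kernel of $L_{K_\chi}\to\Der K_\chi$. The orbit of $\tilde\chi$ has dimension at least that of $\chi$, because any minor of the matrix of brackets which vanishes at $\tilde\chi$ also vanishes at $\chi$.

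\begin{theorem}\label{thm:criterion}
Suppose that $L$ has polynomial growth and satisfies {\rm (F)}. For an ideal $J\neq U$, the following are equivalent:
\begin{itemize}
\item[(a)] $U/J$ has polynomial growth;
\item[(b)] $\dim\Va(J)<\infty$;
\item[(c)] the orbits of the points of $\Va(J)$ have bounded dimension.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Suppose that $\chi\in\Va(J)$ and that $\chi(y_1),\dots,\chi(y_s)$ are algebraically independent. Then the ordered monomials in the $y_i$ are linearly independent modulo $J$. So $s$ is at most the degree of growth of $U/J$.

(b)$\Rightarrow$(c). The orbit of $\tilde\chi$ has dimension at most $\dim_{K_\chi}\Der K_\chi\leq\dim\Va(J)$.

(c)$\Rightarrow$(b). Let $m$ be the bound, and take $V$ as in Lemma~\ref{lem:uniform}. For $\chi\in\Va(J)$, the subspace $L^\chi\cap V_K$ has codimension at most $m$ in $V_K$. It is spanned by a subspace $Y\subseteq V_{K'}$, for a subfield $K'$ of transcendence degree at most $(\dim V)^2$. By Lemma~\ref{lem:uniform} and \eqref{eq:width}, we have $L_{K'}=[Y,L_{K'}]+V_{K'}$. Since $\chi$ kills the first summand, $\chi(L)\subseteq K'\chi(V)$. Thus $\dim\Va(J)\leq(\dim V)^2+\dim V$.

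(b)$\Rightarrow$(a). Take $V=L_j$, $r$ and $C$ from Proposition~\ref{prop:reduction}. Applying \eqref{eq:RF} too many times would produce exponentially long letters, so we proceed in two stages.

Fix a basis of $L$ containing a basis of each $L_n$, ordered by increasing length, and call its elements letters. Choose $0<\epsilon<1$ and then $i_0$ so that
\[ (r-1)(2C)^\epsilon\leq r-\tfrac12,\qquad \tfrac12\,2^{i_0\epsilon}\geq j^\epsilon+1. \]
Give the monomial $y_1\cdots y_s$ the {\em weight} $\sum|y_i|^\epsilon$. Interchanging two adjacent letters changes a monomial by terms with fewer letters and no greater weight.

Call a monomial {\em reduced} if it is ordered and, for each $i\geq i_0$, it has fewer than $r$ letters with length in $(2^i,2^{i+1}]$. A product of $r$ such letters has weight greater than $r2^{i\epsilon}$. By \eqref{eq:RF} it can be replaced, modulo $J$, by monomials of weight at most
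\[ j^\epsilon+(r-1)(2^{i+1}C)^\epsilon\leq r2^{i\epsilon}-1. \]
By induction on $n$, and then on the number of letters, every monomial of weight at most $n$ is congruent modulo $J$ to a combination of reduced monomials of weight at most $n$. In particular, these span the image of $U(n)$.

Put $n'=\lceil n^{1/\epsilon}\rceil$ and $s=r\lceil1+\log_2n'\rceil$. A reduced monomial of weight at most $n$ has the form $uv$. Here $u$ is an ordered monomial of at most $n$ letters from the fixed space $L_{2^{i_0}}$, and $v\in\hL_{n'}^{\,s}$. There are polynomially many choices of $u$.

For the second stage, apply \eqref{eq:RF} repeatedly to the leftmost $r$ factors, without reordering the letters from $V$ that it produces. This gives
\[ \hL_{n'}^{\,s}\subseteq J+\hV^s\,\hL_{C^sn'}^{\,r-1}. \]
The last summand has dimension at most $(1+\dim V)^s(1+\gamma(C^sn'))^{r-1}$. Since $s=O(\log n)$, this is bounded by a polynomial in $n$.
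\end{proof}

\section{Stabilisers of generic points}\label{stab}

An {\em $L$-field} is a field $K\supseteq\kk$ on which $L$ acts by $\kk$-linear derivations. An {\em $L$-space} over $K$ is a $K$-vector space with a $\kk$-linear action of $L$ such that $y(\phi v)=y(\phi)v+\phi\,yv$ for $\phi\in K$. A $K$-subspace preserved by $L$ is called {\em stable}. Tensor products over $K$ of $L$-spaces are $L$-spaces. An element $z=\sum\phi_i\otimes y_i$ of $L_K$ acts on any $L$-space as $\sum\phi_iy_i$; in particular it is a derivation of $K$.

The Lie algebra $L_K$ is itself an $L$-space, where $L$ acts on both tensor factors. We write this action with a dot. For a derivation $D$ of $K$, put $\partial_Dz=\sum D(\phi_i)\otimes y_i$. Then
\begin{equation}\label{eq:dot}
w\cdot z=[w,z]+\partial_wz\qquad(w,z\in L_K).
\end{equation}
For $x\in L$, the element $x\cdot z$ acts on any $L$-space as $xz-zx$.

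Most of this section is devoted to proving:

\begin{proposition}\label{prop:stable}
Suppose that $L$ has polynomial growth and satisfies {\rm (F)} and {\rm (J)}. If $K$ is an $L$-field, then every nonzero stable subalgebra of $L_K$ has finite codimension.
\end{proposition}

\subsection{Stable subspaces}

For a finite-dimensional subspace $F$ of an $L$-space, let $F^{(n)}$ be the $K$-span of the images of $F$ under words of length at most $n$ in $X$. If $F^{(n+1)}=F^{(n)}$, then $F^{(n)}$ is stable. Suppose that $F$ generates the $L$-space $T$. It follows that
\begin{equation}\label{eq:strict}
\text{a stable }T'\text{ has infinite codimension}\iff\dim\,(F^{(n)}+T')/T'>n\text{ for all }n.
\end{equation}
In particular, the union of a chain of stable subspaces of infinite codimension in $T$ has infinite codimension. This applies to $T=L_K$, with $F=X_K$ and $F^{(n)}=(L_{n+1})_K$.

Fix a basis $y_1,y_2,\dots$ of $L$. A subspace $M\subseteq L_K$ has a unique reduced echelon basis. It consists of elements $y_i+\sum c_{il}y_l$, where $i$ runs over a set of pivots and the indices $l<i$ are not pivots. The field $K_M=\kk(c_{il})$ is the smallest field over which $M$ is defined. An element of $M$ is determined by its pivot coordinates. Hence, for a $\kk$-derivation $D$ from $K$ to a $K$-vector space $N$,
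\begin{equation}\label{eq:echelon}
\partial_DM\subseteq N\otimes_KM\ \Longrightarrow\ D(K_M)=0.
\end{equation}

If $M$ is stable, then $L$ preserves $K_M$. Indeed, for $x\in L$ and $z$ in the echelon basis, $x\cdot z$ has the same pivot coordinates as $[x,z]$. So $x\cdot z$, and hence $\partial_xz$, has coefficients in $K_M$.

\subsection{Growth in tensor powers}

In this subsection, $\mf n\subseteq L_K$ is a stable subspace which kills $K$. It therefore acts $K$-linearly on every $L$-space. Call an $L$-space $T$ {\em admissible} if
\begin{itemize}
\item $T$ has no nonzero finite-dimensional stable subspace;
\item each element of $\mf n$ has finite rank on $T$;
\item no nonzero vector of $T$ is killed by $\mf n$.
\end{itemize}
For $F\subseteq T$ and $a\in L_K$, note that the induced map $a:F\to T/F$ is $K$-linear.

\begin{lemma}\label{lem:spread}
Let $F$ be a finite-dimensional subspace of an admissible $T$. There is $c$ such that, for every $p\geq1$, we can find $a_1,\dots,a_p\in(L_{cp})_K$ making the map
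\[ F^{\oplus p}\longrightarrow T/F,\qquad(f_i)\mapsto\sum a_if_i \]
injective.
\end{lemma}

\begin{proof}
We first show, by induction on $\dim F$, that there is $c_0$ with
\begin{equation}\label{eq:fast}
\dim\,(L_n)_Kf\geq n/c_0-c_0\qquad\text{for all }n\text{ and all }0\neq f\in F.
\end{equation}
Let $T'\neq0$ be the stable subspace generated by $F$. Choose $z\in\mf n$ with $Y=zT'\neq0$. Then $Y$ is finite-dimensional, and the spaces $Y^{(i)}$ strictly increase. Put $Y^{(-1)}=0$.

By K\"onig's lemma there are $x_1,x_2,\dots$ in a basis of $X$ such that each word $u_i=x_i\cdots x_1$ induces a nonzero map $Y\to Y^{(i)}/Y^{(i-1)}$. These maps are $K$-linear and their kernels increase. So the union $Y_0$ of the kernels is a proper subspace of $Y$. Let $T_0=\{v\in T':zv\in Y_0\}$, a proper subspace of $T'$.

Expanding commutators gives $(u_i\cdot z)v\equiv u_izv$ modulo $Y^{(i-1)}$ for $v\in T'$. So if $v\notin T_0$, the vectors $(u_i\cdot z)v$ are linearly independent. If $z\in(L_l)_K$, we obtain
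\[ \dim\,(L_{n+l})_Kv>n\qquad(v\in T'\setminus T_0). \]

Let $T''$ be the largest stable subspace of $T_0$. Then $F\cap T''\neq F$, so induction handles the vectors of $F\cap T''$. As $F$ is finite-dimensional, there is $e$ such that each $f\in F\setminus T''$ has $uf\notin T_0$ for some word $u$ of length at most $e$. Commuting $u$ to the left shows that $(L_n)_Kuf\subseteq((L_{n+e})_Kf)^{(e)}$. The right-hand side has dimension at most $(1+\dim X)^e\dim\,(L_{n+e})_Kf$. This proves \eqref{eq:fast}.

Now choose $c$ so that, for $n=cp$, we have $n/c_0-c_0>(p+1)\dim F$. Suppose that $a_1,\dots,a_{i-1}$ have been chosen, where $i\leq p$, and let $F'=F+\sum_{l<i}a_lF$. Choose $a_i\in(L_n)_K$ so that $a_i:F\to T/F'$ has maximal rank.

Suppose that $f\neq0$ lies in its kernel. Then $af\in F'+a_iF$ for all $a\in(L_n)_K$, since otherwise $a_i+ta$ would have larger rank for general $t\in K$. This contradicts \eqref{eq:fast}. So $a_i:F\to T/F'$ is injective, and the lemma follows.
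\end{proof}

\begin{lemma}\label{lem:tensor}
Let $M'\subsetneq M\subseteq L_K$ be stable subspaces. Suppose that $M/M'$ embeds, as an $L$-space, in $T^{\otimes m}$ with $T$ admissible and $m\geq2$.
\begin{itemize}
\item[(i)] There is $c$ such that $\gamma(cp)\geq\binom pm$ for all $p\geq1$.
\item[(ii)] Suppose that $M'=0$, and let $z\in M$. For every $p\geq1$ there is $c_p$ such that
\[ \dim\,[z,(L_n)_K]\leq\frac mp\,\gamma(n+c_p)+c_p\qquad\text{for all }n. \]
\end{itemize}
\end{lemma}

\begin{proof}
Let $z\in M\setminus M'$ have image $\tau$. Choose a finite-dimensional $F$ with $\tau\in F^{\otimes m}$, and take $a_1,\dots,a_p$ from Lemma~\ref{lem:spread}.

(i) For $i_1<\dots<i_m$, the image of $a_{i_1}\cdots a_{i_m}\tau$ in $(T/F)^{\otimes m}$ is
\[ \sum_{\sigma\in\mf S_m}(a_{i_{\sigma(1)}}\otimes\dots\otimes a_{i_{\sigma(m)}})\tau, \]
because all other terms of the Leibniz expansion leave a tensor factor in $F$. The maps $a_{l_1}\otimes\dots\otimes a_{l_m}$ are injective on $F^{\otimes m}$ and have independent images. So the $\binom pm$ elements $a_{i_1}\cdot(\cdots(a_{i_m}\cdot z))$ are linearly independent. They have length $O(p)$, which proves (i).

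(ii) Let $E_n=(L_n)_K\tau$. Its elements are sums of pure tensors with at most one factor outside $F$. Put $F'=F+\sum a_iF$, and let $\pi_s$ reduce the $s$th tensor factor modulo $F'$. The common kernel of the $\pi_s$ is $F'^{\otimes m}$. So, for some $s$,
\[ m\dim\pi_s(E_n)\geq\dim E_n-(\dim F')^m. \]

Choose $t\neq s$, and let $\pi$ be $\pi_s$ followed by reduction of the $t$th factor modulo $F$. For $e\in E_n$, a term in the Leibniz expansion of $a_ie$ survives $\pi$ only if its $s$th factor was already outside $F$ and $a_i$ acts on its $t$th factor. Thus $\pi(a_ie)$ is obtained from $\pi_s(e)$ by applying $a_i:F\to T/F$ in position $t$. By the choice of the $a_i$, the span of the sets $a_iE_n$ has dimension at least $p\dim\pi_s(E_n)$. For suitable $c_p$ this span lies in the image of $M\cap(L_{n+c_p})_K$, so its dimension is at most $\gamma(n+c_p)$.

Finally, $E_n\cong(L_n)_K\cdot z$. By \eqref{eq:dot}, $[z,(L_n)_K]$ lies in the sum of $(L_n)_K\cdot z$ and a fixed finite-dimensional space. Enlarging $c_p$ gives (ii).
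\end{proof}

\subsection{A maximal stable subalgebra}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Suppose that the proposition fails. By \eqref{eq:strict} and Zorn's lemma, there is a nonzero stable subalgebra $\mf n$ which is maximal among those of infinite codimension. Replace $K$ by $K_{\mf n}$; this preserves maximality. For $w,z\in\mf n$ we have $\partial_wz\in\mf n$, by \eqref{eq:dot}. So $\mf n$ kills $K$, by \eqref{eq:echelon}.

\medskip
\noindent{\bf Step 1:} {\em If $0\neq M\subseteq\mf n$ is stable, then $K_M=K$. Also, $\mf n$ is the kernel of $L_K\to\Der K$.}

Let $H=\{w\in L_K:w(K_M)=0\}$. This subspace is stable, contains $\mf n$, and is defined over $K_M$. If $w\in H$ and $z$ has coefficients in $K_M$, then $[w,z]=w\cdot z$. Hence $H$ is a subalgebra and $M$ is an ideal of $H$. As $M$ has infinite codimension, (J) shows that $H$ has infinite codimension. So $H=\mf n$, and $K=K_{\mf n}\subseteq K_M$.

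\medskip
\noindent{\bf Step 2:} {\em The $L$-space $Q=L_K/\mf n$ is admissible.}

Let $z=\sum\phi_i\otimes y_i\in\mf n$ and $w\in L_K$. By \eqref{eq:dot},
\[ z\cdot w=[z,w]\equiv\partial_wz=\sum w(\phi_i)\otimes y_i\pmod{\mf n}. \]
So $z$ has finite rank on $Q$. If $\mf n$ kills the class of $w$, then $w$ kills $K$ by \eqref{eq:echelon}, and $w\in\mf n$ by Step~1.

Step~1 also identifies $Q$ with a Lie algebra of derivations of $K$, on which $L$ acts by commutators. Let $Q_0$ be the sum of its finite-dimensional stable subspaces. The commutators of two such subspaces lie in a third, so $Q_0$ is closed under commutators. Let $\mf n_0\subseteq L_K$ be the preimage of $Q_0$. The commutator of the derivations $w$ and $z$ is represented by $w\cdot z-\partial_zw$. So for $w,z\in\mf n_0$ we have $\partial_zw\in\mf n_0$, and then $[z,w]\in\mf n_0$ by \eqref{eq:dot}. Thus $\mf n_0$ is a stable subalgebra.

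If $Q_0\neq0$, then $Q_0$ has finite codimension by maximality. Choose a finite-dimensional $F$ which generates $Q$ and satisfies $F+Q_0=Q$. Then $F^{(1)}\subseteq F+Q_1$ for some finite-dimensional stable $Q_1$. So $F+Q_1$ is stable and equals $Q$, which is absurd. Hence $Q_0=0$.

\medskip
\noindent{\bf Step 3:} {\em Construction of a second admissible space.}

Let $\Omega$ be the space of K\"ahler differentials of $K$ over $\kk$, with $L$ acting by Lie derivatives. It is infinite-dimensional, since its dual contains $Q$. Apply Step~1 to the stable subspace generated by one nonzero element of $\mf n$. We see that $K$ is generated as an $L$-field by finitely many elements, so $\Omega$ is a finitely generated $L$-space. By \eqref{eq:strict}, it has an infinite-dimensional quotient $\Lambda$ in which every nonzero stable subspace has finite codimension. In particular, $\Lambda$ has no nonzero finite-dimensional stable subspace.

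Write $\bar d:K\to\Lambda$ for the induced derivation. For stable $M\subseteq L_K$, define the stable subspace
\[ M^\flat=\{z\in M:\partial_{\bar d}\,z\in\Lambda\otimes_KM\}. \]
Since $\bar d\neq0$, Step~1 and \eqref{eq:echelon} give
\begin{equation}\label{eq:flat}
M^\flat\neq M\qquad\text{whenever }0\neq M\subseteq\mf n.
\end{equation}

We check that $\Lambda$ is admissible. For $z=\sum\phi_i\otimes y_i\in\mf n$ and $\psi\in K$, differentiating $z(\psi)=0$ gives $z\,d\psi=-\sum y_i(\psi)\,d\phi_i$. Thus
\[ z\theta=-\sum\theta(y_i)\,d\phi_i\qquad(\theta\in\Omega), \]
and $z$ has finite rank.

The vectors of $\Lambda$ killed by $\mf n$ form a stable subspace. Suppose that it is nonzero, so that its preimage $\Theta\subseteq\Omega$ has finite codimension. Take $z\in\mf n\setminus\mf n^\flat$. Write the image of $\partial_{\bar d}\,z$ in $\Lambda\otimes_KQ$ as a nonempty sum $\sum\lambda_s\otimes w_s$, with the $\lambda_s$ independent and the $w_s$ nonzero. The last displayed formula shows that each $w_s$ annihilates $\Theta$. But the annihilator of $\Theta$ in $Q$ is a finite-dimensional stable subspace, contrary to Step~2. So $\Lambda$ is admissible, and so is $T=\Lambda\oplus Q$.

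\medskip
\noindent{\bf Step 4:} {\em A finite filtration.}

Put $M_{-1}=L_K$ and $M_0=\mf n$, and let $M_{j+1}=M_j^\flat$ for $j\geq0$. The map $\partial_{\bar d}$ induces embeddings of $L$-spaces
\[ M_j/M_{j+1}\hookrightarrow\Lambda\otimes_K(M_{j-1}/M_j)\qquad(j\geq0). \]
Hence $M_j/M_{j+1}$ embeds in $T^{\otimes(j+2)}$.

Choose $d$ with $\gamma(n)=O(n^d)$. By Lemma~\ref{lem:tensor}(i), $M_j=M_{j+1}$ when $j+2>d$, and then $M_j=0$ by \eqref{eq:flat}. So there is a last nonzero term $M$ in the filtration. It embeds in $T^{\otimes m}$ for some $m\geq2$.

\medskip
\noindent{\bf Step 5:} {\em The contradiction.}

For each $i$, choose $n_i\geq i$ at which $\gamma(n)/n^{d+1}$ attains its maximum over $n\geq i$. Then $\gamma(Cn_i)\leq C^{d+1}\gamma(n_i)$ for every integer $C\geq1$. Let $\mf z$ be the set of $z\in L_K$ such that
\[ \lim_{i\to\infty}\frac{\dim\,[z,(L_{Cn_i})_K]}{\gamma(n_i)}=0\qquad\text{for all }C. \]
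By the Jacobi identity, $\mf z$ is an ideal of $L_K$. For $z\in M$, Lemma~\ref{lem:tensor}(ii) bounds the upper limit of this ratio by $m(2C)^{d+1}/p$, for every $p$. So $0\neq M\subseteq\mf z$.

By (J) and (F), $\mf z$ has finite codimension and is generated by a finite set $Y$. Choose $V=L_j$ with $Y\subseteq V_K$ and $L_K=\mf z+V_K$. Lemma~\ref{lem:rewrite} and \eqref{eq:width} give $C$ such that $L_n\subseteq V_K+[Y,(L_{Cn})_K]$ for all $n$. Taking $n=n_i$, we obtain $\gamma(n_i)\leq\dim V+o(\gamma(n_i))$. This is impossible, since $L$ is infinite-dimensional.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $L$ has polynomial growth and satisfies {\rm (F)} and {\rm (J)}. If $J$ is a nonzero ideal of $U$, then $U/J$ has polynomial growth.
\end{theorem}

\begin{proof}
We may assume that $J\neq U$, and we verify condition (c) of Theorem~\ref{thm:criterion}. Suppose instead that, for each $n$, some $\chi_n\in\Va(J)$ has an orbit of dimension at least $n$. Let $\mf P_n$ and $K_n=K_{\chi_n}$ be as in Section~\ref{growth}. The kernel $\mf n_n$ of $L_{K_n}\to\Der K_n$ is a stable subalgebra of codimension at least $n$.

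Fix $c$ with $\gr J\cap S(L_c)\neq0$, and a basis $y_1,y_2,\dots$ of $L_c$. Choose $0\neq g\in\mf P_n\cap S(L_c)$ of least degree. Then $\sum(\partial g/\partial y_i)\otimes y_i$ is a nonzero element of $(L_c)_{K_n}$. It lies in $\mf n_n$, because $\{g,L\}\subseteq\mf P_n$.

A nonprincipal ultraproduct $K$ of the $K_n$ is an $L$-field. Let $\mf n\subseteq L_K$ consist of the elements whose $n$th component lies in $\mf n_n$ for almost all $n$. This is a stable subalgebra, and it is nonzero by the previous paragraph. By the argument for \eqref{eq:strict}, the image of $(L_j)_{K_n}$ modulo $\mf n_n$ has dimension at least $j$ when $n\geq j$. So $\mf n$ has infinite codimension, contradicting Proposition~\ref{prop:stable}.
\end{proof}

This proves Theorem~\ref{ithm:main}.

\section{Applications}

\subsection{Simple Lie algebras}

Recall that $L$ is central simple if and only if $L_K$ is simple for every field $K\supseteq\kk$.

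\begin{theorem}\label{thm:simple}
Suppose that $L$ is central simple, has polynomial growth, and satisfies no polynomial identity. Let $J$ be a nonzero ideal of $U_\omega(L)$. Then $U_\omega(L)/J$ has finite GK-dimension, and it is spanned by products of a bounded number of elements of $L$.
\end{theorem}

\begin{proof}
Suppose that $L_K$ had a proper subalgebra of finite codimension $s$. The realisation theorem of \cite{GS} would embed $L_K$ in the Lie algebra of formal vector fields in $s$ variables, which satisfies a polynomial identity \cite{Raz}. So there is no such subalgebra, and (F) and (J) hold. Theorem~\ref{thm:main} gives the first statement.

For the second, let $J$ be proper and let $\chi\in\Va(J)$. By Theorem~\ref{thm:criterion}, $L^\chi$ has finite codimension, so it is all of $L_K$. Thus $\chi$ kills $[L,L]=L$. Hence every element of $L$ is nilpotent modulo $\gr J$. By \eqref{eq:RF}, we have $S^r(L)\subseteq\gr J+VS^{r-1}(L)$ with $V$ finite-dimensional. Iterating, we obtain $S^t(L)\subseteq\gr J$ for large $t$.
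\end{proof}

For example, let $A$ be an infinite-dimensional central simple algebra of finite GK-dimension, and let $L=[A,A]/([A,A]\cap\kk)$. Herstein's theorem \cite{Her}, applied to the algebras $A_K$, shows that $L$ is central simple. An identity of $L$ would give an identity of $A$, contrary to Kaplansky's theorem. So Theorem~\ref{thm:simple} applies whenever $L$ is finitely generated. This is the case for the Weyl algebras, where the elements of degree at most three generate $L$. It is also the case for the differential operators on $\kk[t,t^{-1}]$, whose central extension is $W_{1+\infty}$ \cite{FKRW}.

\subsection{Witt and loop algebras}

\begin{proposition}\label{prop:examples}
Conditions {\rm (F)} and {\rm (J)} hold for $W$, for $W_+$, and for $\mf g[t,t^{-1}]$ with $\mf g$ finite-dimensional and central simple.
\end{proposition}

\begin{proof}
Use the standard gradings, and write $L(i)$ for the component of degree $i$ over $K$. Let $H\subseteq L_K$ be a subalgebra of finite codimension. The highest terms of the elements of $H$ supported in positive degrees include $L(i)$ for all $i\geq N$, for some $N\geq1$. The subalgebra $\bigoplus_{i\geq N}L(i)$ is generated by its components of degree at most $2N$. The same holds in negative degrees, if there are any. So a finite subset of $H$ generates a subalgebra of finite codimension, and (F) follows.

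Let $M$ be a nonzero ideal of $H$. Bracketing with elements of $H$ supported in large degrees, we find nonzero elements of $M$ supported in positive degrees. Their highest terms span a subspace stable under $\bigoplus_{i\geq N}L(i)$, and such a subspace contains $L(i)$ for all large $i$. The same holds in negative degrees, so $M$ has finite codimension.
\end{proof}

Thus Theorem~\ref{thm:main} contains \cite[Theorems~1.2 and~1.3]{IS}, the Virasoro case arising from a nonzero $\omega$. It also recovers the growth statement of \cite{BS} for central extensions of untwisted loop algebras.

\subsection{Standard identities}

Petukhov \cite{Pet} proved that every proper quotient of $U(W)$ satisfies a standard identity on the image of $W$. The next result shows that, under (F), such an identity already forces finite GK-dimension.

\begin{corollary}\label{cor:standard}
Suppose that $L$ has polynomial growth and satisfies {\rm (F)}. Let $J$ be an ideal of $U_\omega(L)$ which contains
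\[ \sum_{\sigma\in\mf S_{2m}}\operatorname{sgn}(\sigma)\,y_{\sigma(1)}\cdots y_{\sigma(2m)} \]
for all $y_1,\dots,y_{2m}\in L$. Then $U_\omega(L)/J$ has finite GK-dimension.
\end{corollary}

\begin{proof}
Group the factors in consecutive pairs. The displayed element becomes a combination of products of $m$ commutators, and its term of degree $m$ is a nonzero multiple of the Pfaffian of $([y_i,y_j])$. So the orbits in $\Va(J)$ have dimension less than $2m$. Apply Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Induced modules and completely prime ideals}

The following consequences are obtained as in \cite[Section~6]{IS}.

\begin{corollary}\label{cor:induced}
Suppose that $L$ has polynomial growth and satisfies {\rm (F)} and {\rm (J)}.
\begin{itemize}
\item[(i)] If $H\subseteq L$ is a subalgebra of infinite codimension and $N$ is a nonzero $U_\omega(H)$-module, then $U_\omega(L)\otimes_{U_\omega(H)}N$ is faithful.
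\item[(ii)] $U_\omega(L)$ satisfies the ascending chain condition on completely prime ideals.
\item[(iii)] $U_\omega(L)$ does not embed in any of its proper quotients.
\end{itemize}
\end{corollary}

\begin{proof}
If $y_1,\dots,y_s$ are independent modulo $H$, their ordered monomials act linearly independently on the induced module. So the quotient by its annihilator has infinite GK-dimension, and (i) follows from Theorem~\ref{thm:main}. Passing to a proper quotient of a domain lowers a finite GK-dimension by at least one \cite[Proposition~3.15]{KL}, which gives (ii). Part (iii) is immediate.
\end{proof}

In particular, the annihilator of a Verma module over $W_{1+\infty}$ is generated by the kernel of its central character.

\begin{remark}\label{rem:sharp}
Condition (F) cannot be omitted from Theorem~\ref{thm:criterion}. Let $L$ have basis $x,y_0,y_1,\dots$, with $[x,y_i]=y_{i+1}$ and $[y_i,y_j]=0$, and let $J=(y_0^2)$. Then $\Va(J)$ is a line. However, the monomials $y_{i_1}\cdots y_{i_s}$ with $i_{l+1}\geq i_l+2$ are independent modulo $J$ \cite{Levi}. So $U(L)/J$ has infinite GK-dimension.

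Nor does the conclusion of Theorem~\ref{thm:main} follow from $L$ alone being just infinite. The algebra $L=(W\otimes\kk[t])\rtimes\kk\,\partial_t$ is just infinite and has polynomial growth. The natural map $U(L)\to U(W)\otimes\kk[t][\partial_t]$ kills $(w\otimes1)(w\otimes t^2)-(w\otimes t)^2$ for $w\in W$, but its image contains $U(W)$.
\end{remark}

\end{document}
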